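# The Homotopy Type of a Complement of a Branch Hypersurface of a Generic Projection

Claude

*Autonomous unpublished manuscript*

Let $X$ be a smooth projective variety of dimension $m\ge2$. Let $S$ be the affine part of the branch hypersurface of a generic projection $X\to\mathbb{CP}^m$. For every sufficiently ample embedding we determine $\pi_i(\mathbb C^m-S)$ for all $i<m$, by means of a space $Y$ defined in purely topological terms. For high multiples of an embedding of a simply connected $X$ we determine the whole homotopy type of $\mathbb C^m-S$.

For example, let $X$ be the Veronese variety of order $d\ge4(m+1)^3$, and let $2\le i<m$. Then $\pi_i$ is finite for even $i$ and has rank $d^m$ for odd $i$. If $m\ge 3$ and $d$ is odd, then $\pi_2=\mathbb Z/d$. We also obtain the homotopy type for Veronese surfaces of every order $d\ge3$.

Moishezon and Teicher computed $\pi_1(\mathbb C^2-S)$ for the Veronese surface of order 3 in [MoTe]. The projective complement is treated in [Te]. Auroux, Donaldson, Katzarkov and Yotov [ADKY] record Moishezon's result for all orders, treat further surfaces, and conjecture the structure of the group for simply connected surfaces. These works concern $\pi_1$ only. Libgober described the homotopy type of a curve complement through its braid monodromy [L1], and studied higher homotopy groups for hypersurfaces with isolated singularities [L2]. Branch hypersurfaces are singular in codimension one.

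Several ideas are borrowed. Chapter II uses Vassiliev's resolution [Va], Aumonier's comparison of holomorphic sections with sections of a jet bundle [Au], and McDuff's scanning map [Mc]. The plan of passing from homology to homotopy by controlling the action of $\pi_1$ follows Segal [Se]. Lemma I.1 is a higher analogue of results of Shimada [Sh]. Chapter IV rests on the group $\tilde B_n$ of [MoTe]. The cancellation in Chapter V is Bass's stable range argument; compare [CS].

The final statements are in Chapter VI, which can be read directly after §1 of Chapter 0.

## CHAPTER 0. Definition of the Model and Quoted Theorems

### §1. The model

**Notation.** $X$ is a smooth connected complex projective variety of dimension $m\ge2$. $L$ is a very ample line bundle, $V=H^0(X,L)$ and $n=L^m$. A *generic projection* is a map $f=(s_0:\dots:s_m)$ with general $s_i\in V$. Put
$$H=\{s_0=0\},\qquad X^\circ=X-H,\qquad M=\mathbb C^m-S,$$
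where $S$ is the branch locus of $f:X^\circ\to\mathbb C^m$.

A map is *$r$-connected* if it is bijective on $\pi_i$ for $i<r$ and onto on $\pi_r$. The *$r$-type* of a space is its $r$-th Postnikov truncation.

**Definition** (*$k$-jet ample*). $L$ is $k$-jet ample if $V\to\bigoplus L/\mathfrak m_{x_i}^{a_i}L$ is onto for all distinct points $x_i$ and all $a_i$ with $\sum a_i\le k+1$. The $d$-th power of a very ample bundle is $d$-jet ample.

**Definition** (*$\mathcal F$, $\operatorname{Conf}_j$*). A frame at $x$ is a complex isomorphism $T_xX\to\mathbb C^m$. Let $\mathcal F\to X^\circ$ be the bundle of frames, and let $\Pi=\pi_1(\mathcal F)$. For open $W\subset X^\circ$, $\operatorname{Conf}_j(W)$ is the space of sets of $j$ distinct points of $W$, each with a frame.

**Definition** (*$\mathcal Q$, $\mathcal C$, $Y$, $\iota$*). $\mathcal Q$ is the space of $C^1$ maps $g:X\to S^{2m}=\mathbb C^m\cup\infty$ of degree $n$ with $g(H)=\infty$. We regard $f$ as a point of $\mathcal Q$. The subspace $\mathcal C$ consists of the maps whose differential at every zero is a frame.

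$Y$ is the homotopy fibre of $\mathcal C\to\mathcal Q$, that is, the space of paths in $\mathcal Q$ from $f$ to $\mathcal C$. The map
$$\iota:M\to Y$$
sends $y$ to the path $f-\tau y$, $0\le\tau\le1$.

**Definition** (*$\Theta_i$*). For a space $W$ over $X$, $\Theta_i(W)$ is the $i$-th homotopy group of the Thom spectrum of the virtual bundle $\mathbb R^{2m}-TX$ on $W$. There is an Atiyah–Hirzebruch spectral sequence $H_a(W;\pi_b^s)\Rightarrow\Theta_{a+b}(W)$.

**Remark 0.1.** The following facts are standard. Note that $m\le2m-2$.

(a) Taking zeros gives a weak equivalence $\mathcal C\to\operatorname{Conf}_n(X^\circ)$, because $S^{2m}-0$ is contractible. The same holds when some framed zeros, or the values on some balls, are prescribed.

(b) By general position, $\pi_1\operatorname{Conf}_j(X^\circ)=\Pi\wr S_j$, and $\pi_i\operatorname{Conf}_j(X^\circ)=\pi_i(\mathcal F)^j$ for $2\le i\le2m-2$. Deleting finitely many points of $X^\circ$ does not change these groups. Deleting properly embedded arcs from $W$ gives a $(2m-2)$-connected inclusion of configuration spaces.

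(c) By the Freudenthal theorem and Atiyah duality, $\pi_i\mathcal Q=\Theta_i(X^\circ)$ for $1\le i\le2m-2$. On each factor $\pi_i(\mathcal F)$, the map $\pi_i\mathcal C\to\pi_i\mathcal Q$ is the composite $\pi_i(\mathcal F)\to\pi_i^s(\mathcal F_+)=\Theta_i(\mathcal F)\to\Theta_i(X^\circ)$.

### §2. Quoted theorems

A complex manifold with a closed analytic subset has a *canonical* Whitney stratification [Ts]. It is local, invariant under biholomorphisms, compatible with products by manifolds, and coarser than every other analytic Whitney stratification.

**Theorem 0.2** ([GM, II.1.2], with Thom's isotopy lemma). *Let $D\subset\mathbb{CP}^e$ be closed algebraic. Let $Q$ be a linear subspace transverse to a Whitney stratification of $D$ near $Q$. Then $Q-D\to\mathbb{CP}^e-D$ is $(\dim Q)$-connected.*

Let $p:E\to T$ be a submersion of oriented manifolds with fibres of real dimension $e$, and let $\mathcal L$ be a local system on $E$. The sheaf $\mathcal H_j=R^{e-j}p_!\mathcal L$ has stalks $H_j(E_t;\mathcal L)$. Poincaré duality gives a spectral sequence, which also has a version for pairs:
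$$H_c^{\dim_{\mathbb R}T-i}(T;\mathcal H_j)\Rightarrow H_{i+j}(E;\mathcal L).\tag{0.1}$$

For a holomorphic submersion $t$ to a disc, let $\psi\mathcal K$ denote the nearby cycles of a complex $\mathcal K$, and put $\phi\mathcal K=\operatorname{cone}(\mathcal K|_{t=0}\to\psi\mathcal K)$. Our complexes are weakly constructible: their stalks need not be finitely generated.

**Theorem 0.3** ([KS, §§8.6, 10.3], [Sc, Ch. 6]). *The functors $\psi,\phi$ commute with proper direct images and smooth pull-backs. The endomorphism $1-(\text{monodromy})$ of $\psi$ factors naturally through $\phi$. If the $a$-th cohomology sheaf of $\mathcal K$ is supported in codimension $\ge a$ for every $a$, then the same holds for $\phi\mathcal K$ on $\{t=0\}$.*

**Theorem 0.4.** (a) ([Kr, Theorem D]) *The map $\operatorname{Conf}_j(X^\circ)\to\operatorname{Conf}_{j+1}(X^\circ)$ that adds a point near infinity is bijective on $H_i$ for $i\le(j-2)/3$, for every local system with abelian monodromy.*

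(b) ([Mc], [CP, Proposition C.4]) *Consider the compactly supported sections of degree $j$ of the bundle over $X^\circ$ with fibres $S^{2m}\wedge(\mathcal F_x)_+$. The scanning map from $\operatorname{Conf}_j(X^\circ)$ to this space is bijective on $H_i(\,\cdot\,;\mathbb Z)$ for $i\le j/2-1$.*

Two half-twists are *transversal* if their paths cross once and have no common end. The group $\tilde B_4$ is the quotient of the braid group $B_4$ by the commutator of such a pair. All such pairs are conjugate.

**Theorem 0.5** ([MoTe, Chapter III], [ADKY, Lemma 3.3]). *In $\tilde B_4$, any two half-twists without a common end commute.*

**Standing assumption.** From here through §1 of Chapter V, $L$ is $k$-jet ample with $k=4(m+1)^3$. One can then prescribe $k/2$ simple common zeros of $m$ sections, so $n\ge k/2$. This is ample for all our uses of Theorem 0.4.

## CHAPTER I. Systems with Prescribed Zeros

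### §1. A fibration lemma

Let $p:P\to T$ be a holomorphic bundle of projective spaces over a connected complex manifold. Let $D\subset P$ be a closed analytic set that contains no fibre, and put $E=P-D$. Let $\operatorname{Crit}$ be the closed analytic set of critical points of $p$ on the canonical strata.

**Lemma I.1.** *Assume that $\operatorname{Crit}\cap P_t$ has codimension $\ge b$ in $P_t$ for every $t$, where $2\le b\le\dim P_t$. Then the map from $E_t$ to the homotopy fibre of $E\to T$ is $(b-1)$-connected for every $t$. It is $b$-connected for $t\notin p(\operatorname{Crit})$.*

*Proof.* Call an open set $B\subset T$ *small* if $P$ is trivial over $B$ and there is a linear subspace $Q$ of dimension $b-1$ such that $Q\times\{t\}$ is transverse in $P$ to all strata, for all $t\in B$. In a given fibre a general $Q$ misses $\operatorname{Crit}$ and is transverse to the strata. Transversality is open, so every point has a small neighbourhood.

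Let $B$ be small and contractible. By Thom's lemma $Q_B=(Q\times B)-D$ is a trivial bundle over $B$. By Theorem 0.2 every $Q_t\to E_t$ is $(b-1)$-connected. The set $B_0=B-p(\operatorname{Crit})$ is the complement of a proper analytic subset, and $E$ is a bundle over it. Fix $t\in B_0$. We claim that $E_t\to E_B$ is $b$-connected.

Since $\pi_1Q_t\to\pi_1E_t$ is onto, a section of $Q_B$ gives $\pi_1E_{B_0}=\pi_1E_t\times\pi_1B_0$. Passing to $E_B$ kills the loops around the divisors over $B-B_0$. The fibres are connected, so these loops can be taken in the section. Thus $\pi_1E_B=\pi_1E_t$.

Apply (0.1) to $(E_B,Q_B)$ with any local system. The sheaves $\mathcal H_j$ vanish for $j<b$. So $H_j(E_B,Q_B)=0$ for $j<b$, and $H_b(E_B,Q_B)=H_c^{\rm top}(B;\mathcal H_b)$. This group is a quotient of $H_c^{\rm top}(B_0;\mathcal H_b)$, hence of $H_b(E_t,Q_t)$. The sequence of the triple gives $H_j(E_B,E_t)=0$ for $j\le b$, and the claim follows.

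Therefore $E_{B'}\to E_B$ is $b$-connected for small contractible $B'\subset B$. Comparison with $Q_t\simeq Q_B$ shows that $E_t\to E_B$ is $(b-1)$-connected for every $t\in B$.

Take a good cover of $T$ by small sets. Then $E$ is the homotopy colimit of the $E_B$ over the nerve. Pulling back along the path fibration, we write the homotopy fibre as a homotopy colimit of the same spaces over a contractible complex. By van Kampen's theorem it has the fundamental group of any one $E_B$. In its homology spectral sequence the rows below $b$ have constant coefficients, and $E^2_{0,b}$ is a colimit of surjections. So each $E_B$ maps to it by a $b$-connected map. $\square$

### §2. The weight of a system

A *system* is an element $s$ of $\mathbb V=V^m$. We write $g_s=s/s_0$. Fix *marked points* $p_i\in X^\circ$ with integers $q_i\ge2$, and put $q=\sum q_i$.

**Definition** (*special point, weight*). Let $a_x(s)$ be the least integer $a\ge0$ such that $|s|\ge\varepsilon\operatorname{dist}(\cdot,x)^a$ near $x$ for some $\varepsilon>0$. It is $\infty$ at a non-isolated zero. The special points of $s$ are the marked points, the zeros on $H$, and the zeros that are not simple. Put
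$$\operatorname{wt}(s)=\sum_i\max(q_i,a_{p_i}(s))+\sum_{x\text{ special, unmarked}}a_x(s).$$

**Lemma I.2.** *Let $\Lambda\subset\mathbb V$ be a linear subspace that contains all systems vanishing to order $q_i$ at every $p_i$. If $q+2c\le k$, then the semialgebraic set $\{s\in\Lambda:\operatorname{wt}(s)\ge q+2c\}$ has real codimension $\ge2c$.*

*Proof.* Let $g$ be a polynomial germ $(\mathbb C^m,0)\to(\mathbb C^m,0)$, and let $a\ge1$. Take $m$ general linear combinations of the components of $g$ and the monomials of degree $a$. They generate a reduction of the ideal $(g)+\mathfrak m^a$. Up to a constant matrix they have the form $g+h$, with $h$ general and homogeneous of degree $a$. Thus $|g+h|\ge\varepsilon|z|^a$.

The condition $a_x>a$ depends only on the $a$-jet. We have shown that it imposes at least one complex condition on the terms of degree $a$, whatever the lower terms are. So $a_x\ge a$ imposes at least the following number of conditions, after allowing unmarked points to move:

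- $a-q_i$ at $p_i$;
- $a$ at a point of $H$;
- $a-1\ge a/2$ at any other special point.

If $\operatorname{wt}(s)\ge q+2c$, these numbers add up to at least $c$. Lower the exponents and discard points until the sum is exactly $c$. The jets involved then have total order at most $q+2c$. They are independent, so the codimensions add. $\square$

For an isolated zero $x$ of $s$, trivialize $L$ near $x$, using $s_0$ if $x\notin H$. Let $\mathcal N_x$ be the space of pairs $(Z,\bar v)$, where $Z$ is a local complete intersection near $x$ of the same length as this zero, and $\bar v$ is a basis of $I_Z/I_Z^2$. It is a manifold, since the Hilbert scheme is smooth at such $Z$. A system $s'$ near $s$ defines a point of $\mathcal N_x$: its zero scheme near $x$, with the classes of its components.

**Lemma I.3.** *If $(m+1)\operatorname{wt}(s)\le k$, then the map from a neighbourhood of $s$ to $\prod\mathcal N_x$, over the special zeros, is a submersion. This remains true if the spaces of $1$-jets are used as the factors at the marked points.*

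*Proof.* Let $I$ be the ideal of $s$ at $x$. Then $\mathfrak m^{a_x}$ lies in the integral closure of $I$. The Briançon–Skoda theorem [BS], $\overline{I^{m+l-1}}\subset I^l$, gives
$$\mathfrak m^{ma_x}\subset I,\qquad\mathfrak m^{(m+1)a_x}\subset I^2.\tag{1.1}$$
The tangent space of $\mathcal N_x$ is $(\mathcal O/I^2)^m$. Now use jet ampleness. $\square$

So a neighbourhood of $s$ is a product of open subsets of these factors and a ball. Any biholomorphism near the identity on one factor extends locally to $\mathbb V$.

### §3. The spaces $\mathcal R$, $\mathcal U$, $\mathcal Y$ and $F$

**Definition.** $\mathcal R\subset\mathbb V$ is the set of systems without zeros on $H$. The subset $\mathcal U$ consists of those whose zeros are all simple. The map $s\mapsto g_s$ embeds $\mathcal R$ in $\mathcal Q$, and $\mathcal U=\mathcal R\cap\mathcal C$.

$\mathcal Y$ is the space of paths in $\mathcal Q$ from $\mathcal R$ to $\mathcal C$. Constant paths give a map $\mathcal U\to\mathcal Y$. Its homotopy fibre is $F$.

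Our aim in Chapters II–IV is to prove that $F$ is $(m-1)$-connected.

For $\mathbf x\in\operatorname{Conf}_j(X^\circ)$, let $\mathcal R_{\mathbf x},\mathcal U_{\mathbf x},\mathcal C_{\mathbf x}$ be the subspaces of maps having $\mathbf x$ among their framed zeros. Let $\mathcal Y_{\mathbf x}$ be the space of paths from $\mathcal R$ to $\mathcal C_{\mathbf x}$. A holomorphic map $T\to\operatorname{Conf}_j(X^\circ)$ gives families $\mathcal U_T$ and $\mathcal Y_T$ of these spaces over $T$. The second is a fibration.

**Proposition I.4.** (a) *Let $j\le2m+2$. Every fibre of $\mathcal U_T\to T$ maps to the homotopy fibre by an $(m+1)$-connected map.*

(b) *Prescribe the $1$-jets of $g_s$ at no more than $3m+2$ points of $X^\circ$. The inclusion of the resulting subspace of $\mathcal R$ in $\mathcal R$ is $(m+1)$-connected.*

*Proof.* In (b), let $T$ be the vector space of all values of the jets. In both cases we have a family of affine spaces $\{j^1g_s=\xi_t\}$. Complete them to the projective spaces of
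$$\{(s,\lambda_0)\in\mathbb V\oplus\mathbb C:\ j^1g_s=\lambda_0\xi_t\}.$$
Let $D$ be the set where $\lambda_0=0$ or $s\notin\mathcal U$. In (b), use $\mathcal R$ in place of $\mathcal U$. By Bertini's theorem $D$ contains no fibre.

Mark the given points with $q_i=2$, and take $c=m+2$. Then $q+2c\le8m+8$ and $(m+1)(8m+8)\le k$. By Lemma I.2, Lemma I.3 applies outside a set of codimension $m+2$ in each fibre.

Where it applies, the family of cones, together with $D$, is locally trivial over $T$. In (a), move the framed points by affine maps in local charts, and let these maps act on the factors $\mathcal N_x$ at those points. In (b), translate the jet factors by $\lambda_0(\xi_{t'}-\xi_t)$. In both cases keep $\lambda_0$ and the other factors fixed. Lemma I.1 now applies with $b=m+2$. $\square$

**Corollary I.5.** *For $j\le2m+2$, the homotopy fibres of $\mathcal U_{\mathbf x}\to\mathcal Y_{\mathbf x}$ and of $\mathcal U_T\to\mathcal Y_T$ map to $F$ by $(m+1)$-connected maps.*

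*Proof.* By (a), the first homotopy fibre maps to the second by an $(m+1)$-connected map. For $T=\operatorname{Conf}_j(X^\circ)$, the space $\mathcal Y_T$ is a covering of $\mathcal Y$ whose pull-back to $\mathcal U$ is $\mathcal U_T$. So in this case the second fibre is $F$. $\square$

**Remark I.6.** The set $\mathcal R_{\mathbf x}-\mathcal U_{\mathbf x}$ is an irreducible hypersurface. Indeed, the pairs (system, non-simple zero) fibre over $X^\circ-\mathbf x$ with irreducible fibres. Counting conditions on jets shows that its general member has one double zero and no other non-simple zero. There $\mathcal R_{\mathbf x}$ is transverse to $\mathcal R-\mathcal U$.

We call a loop around this hypersurface a *meridian*. By (b), $\pi_1\mathcal U_{\mathbf x}\to\pi_1\mathcal R$ is onto, and its kernel is normally generated by any one meridian.

## CHAPTER II. Comparison of Homology

Fix $\mathbf x\in\operatorname{Conf}_j(X^\circ)$ with $0\le j\le2m+2$, and a local system $\mathcal L$ on $\mathcal R$.

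**Definition** (*$\mathcal C'$, $\mathcal Y'$*). $\mathcal C'$ is the space of pairs $(g,A)$, where $g\in\mathcal Q$ and $A$ is a continuous section of $\operatorname{Hom}_{\mathbb C}(TX,\mathbb C^m)$ that is invertible on $g^{-1}(0)$. The space $\mathcal Y'$ is the homotopy pull-back of $\mathcal R\to\mathcal Q\leftarrow\mathcal C'$.

Fix a bump function $\chi$ on $\mathbb C^m$ with $\chi(0)=1$. The formula $g\mapsto(g,\chi(g)\partial g)$ defines maps $\mathcal C\to\mathcal C'$ and $\mathcal Y\to\mathcal Y'$.

**Lemma II.1.** *$H_i(\mathcal Y',\mathcal Y_{\mathbf x};\mathcal L)=0$ for $i\le m+1$.*

*Proof.* $\mathcal C'$ is a space of sections of a bundle with fibre
$$\Xi=\{(v,A)\in S^{2m}\times\operatorname{Hom}:\ v\ne0\text{ or }A\text{ is invertible}\}.$$
The part $v\neq0$ is contractible, so $\Xi\simeq S^{2m}\wedge(\mathcal F_x)_+$. Under this equivalence and Remark 0.1(a), $\mathcal C\to\mathcal C'$ is the scanning map.

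The space $\mathcal C'$ is nilpotent, being a component of a relative section space with simply connected fibre [Mø]. The group $\pi=\pi_1\mathcal C'$ is abelian, by the Freudenthal theorem. So $\pi=H_1(\mathcal C)$ by Theorem 0.4(b).

Write $X^\circ$ as the union of a core $X_0$ and a collar. Since $X^\circ$ is affine of dimension $\ge2$, the collar carries $\pi_1X^\circ$. So every element of $\pi$ is represented by a motion of two framed points in the collar. Such a motion acts trivially on the image of $H_i(\operatorname{Conf}_{n-2}(X_0);\mathbb Z\pi)$ in $H_i(\mathcal C;\mathbb Z\pi)$. For $i\le m+1$ this image is the whole group, by Theorem 0.4(a).

Thus $H_i(\mathcal C',\mathcal C;\mathbb Z\pi)$ is a nilpotent $\pi$-module for $i\le m+1$. The first nonzero one would have zero coinvariants, by Theorem 0.4(b). So all of them vanish.

We may assume that $\mathbf x$ lies in the collar. Consider
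$$\operatorname{Conf}_{n-j}(X_0)\to\mathcal C_{\mathbf x}\to\mathcal C'.$$
The first map is $m$-connected, by Remark 0.1(b) applied to rays from $\mathbf x$ to infinity. By Theorem 0.4(a) and the preceding paragraph, the composite has no relative homology with coefficients in $\mathbb Z\pi$ in degrees $\le m+1$. Hence neither has the second map. Its homotopy fibre therefore has no reduced homology in degrees $\le m$. This is also the homotopy fibre of $\mathcal Y_{\mathbf x}\to\mathcal Y'$. $\square$

**Definition** (*$\mathcal G_{\mathbf x}$*). Let $J=\mathbb C^m\oplus\operatorname{Hom}_{\mathbb C}(TX,\mathbb C^m)$, and let $\Sigma=\{(0,A):\det A=0\}\subset J$. Consider pairs $(s,w)$, where $s\in\mathcal R_{\mathbf x}$ and $w=(w_0,w_1)$ is a $C^1$ section of $J$ over $X$ vanishing at $\mathbf x$. A *singular point* of $(s,w)$ is a point $y\in X^\circ$ with $j^1g_s(y)+w(y)\in\Sigma$. The space $\mathcal G_{\mathbf x}$ consists of the pairs without singular points.

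The part $w=0$ is $\mathcal U_{\mathbf x}$. The path $g_s+\tau w_0$ and the section $\chi(g_s+w_0)(dg_s+w_1)$ define a map $\mathcal G_{\mathbf x}\to\mathcal Y'$ over $\mathcal R$. It extends the given map on $\mathcal U_{\mathbf x}$.

**Lemma II.2.** *The map $\mathcal G_{\mathbf x}\to\mathcal Y'$ is $m$-connected.*

*Proof.* The projection $\mathcal G_{\mathbf x}\to\mathcal R_{\mathbf x}$ is a Serre fibration. Indeed, a small change of $s$ can be absorbed into $w$ outside a neighbourhood of $H$, and near $H$ the values stay large. The inclusion $\mathcal R_{\mathbf x}\to\mathcal R$ is $(m+1)$-connected. So it is enough to compare the fibres over a point $s$. They are spaces of sections, fixed near infinity, with fibres $J-\Sigma$ and the homotopy fibre of $\Xi\to S^{2m}$ respectively.

The open sets $J$ and $\Xi$ cover $S^{2m}\times\operatorname{Hom}$ and meet in $J-\Sigma$. Their complements have real codimensions $2m$ and $2m+2$. By the Blakers–Massey theorem, the map from $J-\Sigma$ to the homotopy fibre of $\Xi\to S^{2m}$ is $(4m-1)$-connected. On sections over a $2m$-manifold it is $(2m-1)$-connected. Finally, $J-\Sigma$ is $2m$-connected, so fixing the values at $\mathbf x$ is a $2m$-connected inclusion. $\square$

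**Lemma II.3.** *$H_i(\mathcal G_{\mathbf x},\mathcal U_{\mathbf x};\mathcal L)=0$ for $i\le m$.*

*Proof.* Singular points lie in $X^\circ-\mathbf x$. The triples $(s,w,y)$ with $y$ singular form a closed set, even when $y$ ranges over all of $X$. So $\mathcal G_{\mathbf x}$ is open. By approximation we may restrict $w$ to a finite-dimensional vector space $W$ of real algebraic sections.

Let $e=\dim_{\mathbb R}\mathcal R_{\mathbf x}$, and write $p$ for all projections to $W$. By (0.1) it is enough to show that $R^ip_!\mathcal L$, computed on $\mathcal G_{\mathbf x}$, is locally constant for $i\ge e-m$. For this it is enough to prove the same on the complement $\mathcal D\subset\mathcal R_{\mathbf x}\times W$, for $i\ge e-m-1$.

Let $\tilde{\mathcal D}$ be the semialgebraic set of triples $(s,w,\mu)$, where $\mu$ is a probability measure supported on at most $m$ singular points. It is proper over $\mathcal D$. Over a pair with at most $m$ singular points, its fibre is a simplex.

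Fix $w$. Each singular point imposes $2m+2$ real conditions and has $2m$ parameters. So the closure of the set of $s$ with more than $m$ singular points has dimension $\le e-2m-2$. Its preimage in $\tilde{\mathcal D}_w$ has dimension at most
$$(e-2m-2)+(m-1)=e-m-3,$$
as one sees by completing the support of $\mu$ to $m+1$ singular points wherever that many exist. Hence $\mathcal D$ and $\tilde{\mathcal D}$ have the same $R^ip_!\mathcal L$ for $i\ge e-m-1$.

Filter $\tilde{\mathcal D}$ by the size $l$ of the support of $\mu$, where $1\le l\le m$. The $l$-th stratum has dimension $e-l-1$ over $W$. It maps to $\mathcal S_l\times W$, where $\mathcal S_l$ records $\mu$ and the $l$ jets in $\Sigma$. The fibres are the spaces of Proposition I.4(b). So in degrees $b\le m$ their homology forms the constant sheaf $H_b(\mathcal R;\mathcal L)$.

Only these sheaves contribute to $R^ip_!\mathcal L$ of the stratum for $i\ge e-l-1-m$. That sheaf is therefore locally constant for all $i\ge e-m-2$. The spectral sequence of the filtration gives the required statement for $i\ge e-m-1$. $\square$

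**Proposition II.4.** *$H_i(\mathcal Y_{\mathbf x},\mathcal U_{\mathbf x};\mathcal L)=0$ for $i\le m$. In particular $\mathcal Y_{\mathbf x}$ is connected.*

*Proof.* Apply Lemmas II.1–II.3 to the triple $\mathcal U_{\mathbf x}\to\mathcal Y_{\mathbf x}\to\mathcal Y'$. $\square$

## CHAPTER III. The Action of the Meridians on the Homology of $F$

### §1. Commuting meridians

Choose $m+1$ points $p_i\in X^\circ$, each with coordinates $(z,z')\in\mathbb C\times\mathbb C^{m-1}$. Let $\mathbb D$ be a small disc, and put $u_\tau=(z^2-\tau,z')$ for $\tau\in\mathbb D$. For $t\in\mathbb D^{m+1}$ consider the systems with
$$g_s\equiv\lambda_iu_{t_i}\pmod{(u_{t_i})^2}\quad\text{near }p_i,\qquad\lambda_i\in\mathbb C.\tag{3.1}$$
They form a vector bundle with fibres $\Lambda_t$. The $\lambda_i$ are independent linear forms on $\Lambda_t$. Let $\mathcal U_t\subset\Lambda_t$ be the open set where all $\lambda_i\ne0$ and the remaining zeros are simple and off $H$.

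Shrinking $\mathbb D$, choose a holomorphic section $s(t)\in\mathcal U_t$ with all $\lambda_i=1$. Choose closed balls $\beta_i$ about $p_i$ in which the zeros of $s(t)$ are those of $u_{t_i}$. Fix a base point $s(t^0)$ with $t^0\in(\mathbb D^*)^{m+1}$.

**Notation.** $\sigma_i$ is the meridian described by $s(t)$ when $t_i$ goes once around $0$. For $0\le l\le m$, $\mathbf x_l$ is the set of framed zeros of $s(t^0)$ in $\beta_1\cup\dots\cup\beta_l$. Note that $\sigma_{l+1}$ is a loop in $\mathcal U_{\mathbf x_l}$.

The framed zeros of the $\lambda_iu_{t_i}$ define a map from $T=(\mathbb D^*)^{m+1}\times(\mathbb C^*)^{m+1}$ to $\operatorname{Conf}_{2m+2}(X^\circ)$. The part of $\mathcal U_T$ over $t\in(\mathbb D^*)^{m+1}$ is $\mathcal U_t$. Let $\mathcal Y_t$ be the part of $\mathcal Y_T$ over $t$.

**Lemma III.1.** (a) *In $\pi_1\mathcal Y$, the elements $\sigma_1,\dots,\sigma_l$ commute with the image of $\pi_1\mathcal Y_{\mathbf x_l}$.*

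(b) *$\pi_1\mathcal Y_T=\pi_1\mathcal Y_t\times\mathbb Z^{m+1}$, and the $\sigma_i$ are a basis of the second factor. If $\mathcal L$ is pulled back from the first factor, then the monodromy acts trivially on $H_i(\mathcal Y_t;\mathcal L)$ for $i\le m$.*

*Proof.* (b) In the definition of $\mathcal Y_t$, require the end of the path to equal $\lambda_ig_{s(t)}$ on all of $\beta_i$, for each $i$. This replaces configurations in the complement of pairs of points by configurations in the complement of balls. Up to isotopy we are deleting an arc between the points of each pair. By Remark 0.1(a),(b), the inclusion of the resulting subspace is $(2m-2)$-connected.

This subspace is defined for every $t\in\mathbb D^{m+1}$, if the frame condition is imposed only outside the balls. By Remark 0.1(a) these subspaces form a fibration up to homotopy over the whole polydisc, with the section $s(t)$. The polydisc is contractible, and (b) follows.

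(a) Use the same argument with the first $l$ balls and with $\lambda_i=1$. $\square$

**Lemma III.2.** *The kernel $N_l$ of $\pi_1\mathcal Y_{\mathbf x_l}\to\pi_1\mathcal R$ is the normal closure of $\sigma_{l+1}$.*

*Proof.* Let $N$ be that normal closure. Apply Proposition II.4 with $\mathcal L=\mathbb Z[\pi_1\mathcal R]$, together with Remark I.6. We find that the abelianization of $N_l$ is generated by conjugates of $\sigma_{l+1}$. So $N_l/N$ is perfect, and it remains to show that it is solvable.

Put $n'=n-2l$. The group $N_l$ maps onto $W_0=\ker(\Pi\wr S_{n'}\to\pi_1\mathcal Q)$, and the kernel of this map is a quotient of $\pi_2\mathcal Q$. Since $\pi_1\mathcal Q$ is abelian, $W_0$ contains all commutators. In particular it contains the alternating group and the elements $(\gamma,1,\gamma^{-1},1,\dots)$.

The image of $\sigma_{l+1}$ is a transposition $(1\,2)$. Its first two labels lie in the central subgroup coming from $\pi_1GL_m$, and its other labels are trivial. Its commutator with $(\gamma,1,\gamma^{-1},1,\dots)$ is $(\gamma^{-1},\gamma,1,\dots)$.

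So the image of $N$ in $W_0$ contains the kernel of the sum map $\Pi^{n'}\to\Pi^{\rm ab}$. It also maps onto $S_{n'}$. The quotient of $W_0$ by this image is therefore abelian. $\square$

### §2. Vanishing cycles

Let $\mathcal L$ be as in Lemma III.1(b). By Proposition I.4(a), for $r\le m$ the groups $H_r(\mathcal U_t;\mathcal L)$ form a local system on $(\mathbb D^*)^{m+1}$. Let $h_i$ be its monodromy around $t_i=0$.

**Lemma III.3.** *$(1-h_1)\cdots(1-h_m)=0$ on $H_r(\mathcal U_t;\mathcal L)$ for $r<m$.*

*Proof.* Fix $t_{m+1}=t^0_{m+1}$. Let $p:P\to\mathbb D^m$ be the bundle with fibres $\mathbb P(\Lambda_t\oplus\mathbb C)$, of complex dimension $e$. Let $E\subset P$ be the union of the $\mathcal U_t$.

The divisor $\{t_i=0\}$ in $E$ is connected, and $\sigma_i$ is a loop around it. Since $\sigma_i$ acts trivially on $\mathcal L$, the system $\mathcal L$ extends to $E$. Let $\mathcal K$ be its extension by zero to $P$. Then $H_r(\mathcal U_t;\mathcal L)=H^{2e-r}(P_t;\mathcal K)$.

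Let $\psi_i,\phi_i$ be the functors for $t_i$. On the polydisc, $\psi_1\cdots\psi_m$ takes the stalk at a general point near $0$. So Theorem 0.3 gives
$$H_r(\mathcal U_t;\mathcal L)=H^{2e-r}(P_0;\psi_1\cdots\psi_m\mathcal K).$$
It also shows that our operator factors through $H^{2e-r}(P_0;\Phi)$, where $\Phi=\phi_1\cdots\phi_m\mathcal K$.

We bound the support of $\Phi$. Mark $p_1,\dots,p_m$ with $q_i=4$, and the two zeros of $u_{t_{m+1}}$ with $q_i=2$. By Lemma I.2, Lemma I.3 applies outside a subset of $P_0$ of codimension $m$.

Take a point where it applies and where $\lambda_i\ne0$ for some $i\le m$. By Nakayama's lemma the zero of $s$ at $p_i$ has ideal $(u_0)$. The $i$-th condition (3.1) defines a smooth surface in $\mathcal N_{p_i}$ with coordinates $(t_i,\lambda_i)$. Extend $\partial/\partial t_i$ from this surface to a local vector field on $\mathcal N_{p_i}$.

Its flow, with the other factors fixed, trivializes the cone over $(P,E)$ in the direction of $t_i$ and preserves the other $t_j$. So near this point $\mathcal K$ is independent of $t_i$. The same is then true of $\phi_{i+1}\cdots\phi_m\mathcal K$, and $\phi_i$ kills it.

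The set $\lambda_1=\dots=\lambda_m=0$ also has codimension $m$. Thus $\Phi$ is supported in codimension $\ge m$. By Theorem 0.3, its $a$-th cohomology sheaf is supported in codimension $\ge\max(a,m)$. That sheaf contributes to $H^*(P_0;\Phi)$ only in degrees at most
$$a+2e-2\max(a,m)\le2e-m.$$
Hence $H^{2e-r}(P_0;\Phi)=0$ for $r<m$. $\square$

### §3. The homology of $F$

**Proposition III.4.** *$\tilde H_r(F)=0$ for $r<m$.*

*Proof.* Let $r<m$ be the least degree with $A=\tilde H_r(F)\ne0$. It is a module over $\pi_1\mathcal Y$.

Take $\mathcal L=\mathbb Z[\pi_1\mathcal Y_t]$. By Corollary I.5 and the Serre spectral sequence,
$$H_{r+1}(\mathcal Y_t,\mathcal U_t;\mathcal L)=H_0(\mathcal Y_t;A\otimes\mathcal L)=A,$$
and the monodromies act on this group as the $\sigma_i$. Apply Lemmas III.1(b) and III.3 to the exact sequence
$$H_{r+1}(\mathcal Y_t;\mathcal L)\to A\to H_r(\mathcal U_t;\mathcal L).$$
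We get $(1-\sigma_1)\cdots(1-\sigma_{m+1})A=0$.

Let $l$ be the largest index, $0\le l\le m$, such that $A'=(1-\sigma_1)\cdots(1-\sigma_l)A\ne0$. By Lemma III.1(a), $A'$ is a quotient of $A$ as a module over $\pi_1\mathcal Y_{\mathbf x_l}$. By the choice of $l$, $\sigma_{l+1}$ acts trivially on $A'$. By Lemma III.2, so does $N_l$. Thus the coinvariants $A_{N_l}$ are not zero.

On the other hand, Corollary I.5 and Proposition II.4 give
$$A_{N_l}=H_{r+1}(\mathcal Y_{\mathbf x_l},\mathcal U_{\mathbf x_l};\mathbb Z[\pi_1\mathcal R])=0.$$
This is a contradiction. $\square$

## CHAPTER IV. Transversal Half-Twists and $\pi_1(F)$

By Proposition III.4, $F$ is connected and $\pi_1F$ is perfect. We show that this group is also solvable.

Fix a chart $(z,z')$ centred at $p\in X^\circ$. Say that a zero in this chart has *type $l$* if $z$ embeds it in a line as a point of multiplicity $l$. For a nearby system, the $z$-coordinates of the nearby zeros are the roots of a monic polynomial of degree $l$.

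Suppose that $l\le4$ and that all other zeros are simple and off $H$. By Lemma I.3 the map to polynomials is a submersion. So the local fundamental group of $\mathcal U$ is $B_l$.

**Lemma IV.1.** *For $l=4$, the homomorphism $B_4\to\pi_1\mathcal U$ factors through $\tilde B_4$.*

*Proof.* The systems in question form a connected manifold: they fibre over the connected space of subschemes of type 4, with Zariski open subsets of vector spaces as fibres. The kernel in $B_4$ is locally constant on this manifold. So one example is enough.

Take a system with the zero $z^2=v^2=z_3=\dots=z_m=0$, where $z'=(v,z_3,\dots,z_m)$, and with all other zeros simple and off $H$. By Lemma I.3 it lies in a family with local zero scheme
$$z^2+\alpha v+\beta=0,\qquad v^2+\gamma z+\delta=0.$$
This family is weighted homogeneous, so we may treat the parameters as arbitrary complex numbers. For $\alpha=1$ it is the full family of quartics $(z^2+\beta)^2+\gamma z+\delta$. This gives our $B_4$.

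Put $\gamma=0$ and $\delta=-1$. For $\alpha=1$ and $\beta=0$ the roots are $\pm1,\pm i$. The loops around $\beta=1$ and $\beta=-1$ are the half-twists along the two diagonals of this square, and these are transversal. In the $(\alpha,\beta)$-plane the discriminant is $(\beta-\alpha)(\beta+\alpha)=0$. Its complement has abelian fundamental group, so the two loops commute. $\square$

**Lemma IV.2.** *The image $\Gamma_F$ of $\pi_1F$ in $\Gamma=\pi_1(\mathcal U/\mathbb C^*)$ is abelian.*

*Proof.* Let $\ell$ be a general line in the projective space of systems vanishing on $\{z^3=z'=0\}$. Near $p$ such a system is $A\cdot(z^3,z')$, where $A$ is a matrix whose low order jets are arbitrary.

Counting conditions, we find that the members of $\ell$ have a zero of type 3 at $p$, with all other zeros simple and off $H$. There are finitely many exceptions, of two kinds:

1. There is one further double zero, or one zero on $H$, and $\ell$ crosses the corresponding hypersurface transversally. A further double zero does occur.
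2. $\det A(p)=0$, the zero at $p$ has type 4, and the other zeros are simple and off $H$.

Let $\ell_0$ be $\ell$ with small discs about the exceptions removed. Near $\ell_0$ in $\mathbb P(\mathbb V)$, the map to cubic polynomials is a submersion. So the part of $\mathcal U/\mathbb C^*$ in a tubular neighbourhood of $\ell_0$ has fundamental group $\pi_1(\ell_0)\times B_3$. Let $C\subset\Gamma$ be the image of the first factor.

At an exception of kind 1 the local group is $\mathbb Z\times B_3$, which adds no generators. At an exception of kind 2 it is a copy of $B_4$ containing $B_3$ in the standard way. Let $\tau_\nu$ be the third Artin generator of the $\nu$-th copy. Let $\sigma$ be the first Artin generator of $B_3$; it is a meridian. Let $P_3\subset B_3$ be the pure braid group. Define subgroups of $\Gamma$ by
$$\Gamma_1=\langle C,P_3,\tau_\nu\rangle,\qquad\Gamma_0=\langle C,\ b\tau_\nu b^{-1}:b\in P_3\rangle .$$
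Since $C$ commutes with $B_3$, the group $\Gamma_0$ is normal in $\Gamma_1$. By Lemma IV.1 and Theorem 0.5, $\Gamma_0$ commutes with $\sigma$.

Choose points $x_1,x_2$ on the $z$-axis, close to $p$. Let $P'$ be the projective space of systems vanishing at both. As the points tend to $p$, $P'$ tends to a space containing $\ell$. So we can take a general line $\ell'\subset P'$ as close to $\ell$ as we wish.

Label $x_1,x_2$ as strings 1 and 2, and cut a loop in $\ell'$ at the boundaries of the discs. The braids in $B_4$ whose permutations fix 1 and 2 are generated by $P_3$ and $\tau_\nu$. So the loop lies in $\Gamma_1$. By Theorem 0.2, $\Gamma_1$ contains the image of $\pi_1(P'\cap\mathcal U/\mathbb C^*)$.

A small loop in $\ell'$ around a member with a further double zero is conjugate in $\Gamma_1$ to an element of $C$. As in Remark I.6, the systems of $P'$ with a non-simple zero away from $x_1,x_2$ form an irreducible hypersurface. So all loops around this hypersurface lie in $\Gamma_0$.

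Take the base point on $\ell'$, and let $\mathbf x$ be $x_1,x_2$ with their frames. By Corollary I.5, $\Gamma_F$ lies in the image of $\ker(\pi_1\mathcal U_{\mathbf x}\to\pi_1\mathcal R)$. By Remark I.6, this image is generated by meridians that lie in $\Gamma_0$.

So $\Gamma_F$ commutes with $\sigma$. Being normal in $\Gamma$, it commutes with all meridians. It lies in the subgroup that they generate, so it is abelian. $\square$

**Theorem IV.3.** *$F$ is $(m-1)$-connected.*

*Proof.* The kernels of $\pi_1F\to\pi_1\mathcal U$ and of $\pi_1\mathcal U\to\Gamma$ are abelian. So $\pi_1F$ is solvable and perfect, hence trivial. Now apply Proposition III.4 and the Hurewicz theorem. $\square$

## CHAPTER V. The Complement of One Branch Hypersurface

### §1. $M$ as a homotopy fibre

$M$ is the section of $\mathcal U$ by the affine space $\{s-ys_0:y\in\mathbb C^m\}$. This section is not generic, and Theorem 0.2 does not apply to it. We use Lemma I.1 instead.

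Let $\mathcal P\subset V^{m+1}$ be the set of tuples without common zeros. Taking the fibre over $y$ defines a map $\rho$ from $\mathcal P\times\mathbb{CP}^m$ to the Hilbert scheme of local complete intersections of length $n$ in $X$. Stratify this manifold canonically with respect to the locus of non-reduced schemes.

**Definition** (*bad value*). A point $y\in\mathbb C^m$ is a bad value of $\mathbf s\in\mathcal P$ if $\rho(\mathbf s,\cdot)$ is not transverse to the strata at $y$. A point $y$ of the hyperplane at infinity is a bad value if the restriction of $\rho(\mathbf s,\cdot)$ to that hyperplane is not transverse at $y$. The bad pairs $(\mathbf s,y)$ form a closed algebraic set.

**Lemma V.1.** *The tuples with infinitely many bad values have codimension $\ge m$ in $\mathcal P$.*

*Proof.* Let $\mathcal B$ be a component of codimension $<m$. Choose a smooth variety of bad pairs that dominates $\mathcal B$ with fibres of positive dimension. After shrinking, it is submersive over $\mathcal B$ and is mapped by $\rho$ into one stratum. We may also assume that it lies entirely over $\mathbb C^m$ or entirely at infinity.

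Take a general $\mathbf s\in\mathcal B$ and $m$ distinct points $y_1,\dots,y_m$ of the fibre over it. Apply Lemma I.2 with $q=0$ and $c=2m$, and let $y$ vary. We see that $\mathbf s$ can be chosen so that in every fibre of the projection $\mathbf s$ the non-simple points have $\sum a_x<4m$.

Let $Z_i$ be the union of the non-reduced components of the fibre over $y_i$. Since $4m^3\le k$, (1.1) shows that $V$ maps onto $H^0(L|_{\bigcup Z_i})$. So the derivative of $\rho$ in $\mathbf s$ maps $V^{m+1}$ onto the direct sum of the spaces of first order deformations of the $Z_i$.

For each $i$ there is a nonzero covector that kills both the stratum and the derivative of $\rho$ in $y$. At infinity that derivative is taken along the hyperplane. The covector involves only $Z_i$, because simple points move freely within a stratum.

The pull-backs of these $m$ covectors to $V^{m+1}$ are therefore independent. They all kill $T_{\mathbf s}\mathcal B$, since every tangent vector to $\mathcal B$ lifts to our variety of bad pairs at $(\mathbf s,y_i)$. This is a contradiction. $\square$

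**Proposition V.2.** *The paths $f-\tau y$ define an $m$-connected map from $M$ to the homotopy fibre of $\mathcal U\to\mathcal R$.*

*Proof.* Let $E=\{(s,y)\in\mathcal R\times\mathbb C^m:s-ys_0\in\mathcal U\}$. Then $E\cong\mathcal U\times\mathbb C^m$. The paths $s-\tau ys_0$ identify the projection $E\to\mathcal R$, up to homotopy, with the inclusion of $\mathcal U$. Its general fibre is $M$.

Since $s_0$ is general, the tuples of Lemma V.1 cut out a closed set $\mathcal B\subset\mathcal R$ of codimension $\ge m$. Removing it changes $\mathcal R$ and $E$ by $(2m-1)$-connected inclusions. So it changes the homotopy fibre by a $(2m-2)$-connected map.

Take $P=(\mathcal R-\mathcal B)\times\mathbb{CP}^m$ and $D=P-E$. Away from the bad pairs, pull back the strata by $\rho$ and cut them by the hyperplane at infinity. This gives a Whitney stratification that is submersive over $\mathcal R$. So $\operatorname{Crit}$ is finite in each fibre, and Lemma I.1 applies with $b=m$. $\square$

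### §2. The Euler characteristic

**Lemma V.3.** *Let $L=L_0^{\otimes d}$ with $L_0$ very ample and $d\ge3m$. Put $\nu=\lfloor d/3m\rfloor^m$. Then $(-1)^m\chi(M)\ge\binom{\nu-1}m$.*

*Proof.* For a form $\Delta$ on $\mathbb{CP}^m$, let $\operatorname{pol}(\Delta)$ be the degree of its gradient map. By [DP, Theorem 1], it equals $(-1)^m$ times the Euler characteristic of $\{\Delta\neq0\}$ with a general hyperplane removed. So $(-1)^m\chi(M)=\operatorname{pol}(\Delta)$ for the equation $\Delta$ of the branch hypersurface.

The number $\operatorname{pol}$ does not decrease under small perturbations of $\Delta$, because regular preimages persist. Nor does it decrease when factors are added. Indeed, the hypersurface removed from $\{\Delta\ne0\}$ is affine, and it is obtained from a general hyperplane section by attaching $(m-1)$-cells [GM].

Choose ratios of sections of $L_0$ that are coordinates on some open set. In this set choose a grid of $\nu$ points $x_i$. By Hermite interpolation in each variable, $V$ realizes arbitrary $2$-jets on the grid.

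Take a tuple $\mathbf s^0$ whose $2$-jet at $x_i$, in centred coordinates, is $A_i(z_1,\dots,z_m,z_1^2)$, with general $A_i\in GL_{m+1}$. Consider the equations of its fibre over $A_i(1:y_2:\dots:y_{m+1})$. They have a double zero at $x_i$ when $y_{m+1}=0$, and this zero splits for small $y_{m+1}\ne0$.

By Rouché's theorem, the zero of the local discriminant persists for generic tuples near $\mathbf s^0$. Let such tuples tend to $\mathbf s^0$. A limit of their normalized forms $\Delta$ then vanishes on $\nu$ hyperplanes in general position. The product of those hyperplanes has $\operatorname{pol}=\binom{\nu-1}m$. $\square$

### §3. Cancellation of spheres

We write $K\vee qS^m$ for the wedge of $K$ with $q$ spheres.

**Lemma V.4.** *Let $K,K_0$ be finite connected $m$-complexes with the same $(m-1)$-type. Assume that their fundamental group $G$ is virtually polycyclic of Hirsch length $h$, and that $q=(-1)^m(\chi(K)-\chi(K_0))\ge h+2$. Then $K\simeq K_0\vee qS^m$.*

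*Proof.* By Whitehead's theorem [Wh], the two sides become equivalent after adding enough $m$-spheres. So by induction we may assume that $K\vee S^m\simeq K_1:=K_0\vee(q+1)S^m$.

The ring $R=\mathbb ZG$ is Noetherian of Krull dimension $h+1$. By Stafford's theorem its stable rank is at most $h+2$ ([St], [MR, Ch. 6]).

The added sphere gives an element $(x,v)\in\pi_mK_1=\pi_mK_0\oplus R^{q+1}$. Attaching a cell along it yields $K$. Some class in $H^m(K_1;R)$ takes the value 1 on it. So the row $(\varphi(x),v)$ is unimodular for some cellular cochain $\varphi$ of $K_0$.

For $r\in R^{q+1}$, the map $(x,v)\mapsto(x,v+\varphi(x)r)$ is induced by a self-equivalence of $K_1$: alter the identity on the $m$-cells of $K_0$. By the stable rank bound, such a map makes $v$ unimodular.

Elementary matrices, which are also induced by self-equivalences, then turn $v$ into a basis vector. Altering the identity on that sphere by $-x$ makes $x=0$. The attached cell now cancels one sphere. $\square$

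**Lemma V.5.** *Let $\Pi$ be a quotient of $\mathbb Z^2$. Then $K(\Pi\wr S_n,1)$ has a model with one vertex and $O(n^{a-1})$ cells of each dimension $a\ge1$. The constants depend only on $a$.*

*Proof.* The total space of a fibration has a model whose cells are pairs of cells of the base and the fibre. So $K(\Pi,1)$ has boundedly many cells in each dimension.

The group $W_n=\Pi\wr S_n$ acts on the contractible complex of all words in $n$ letters. There is one orbit of vertices, and there are boundedly many orbits in each dimension. The stabilizers are the groups $\Pi^j\times W_{n-j}$. Inductively, the Borel construction gives cell numbers with $c_0=1$ and
$$c_a(n)\le c_a(n-1)+C_a\max_{b<a,\ n'<n}c_b(n').$$
The group $W_n$ has four generators. At each step, cell trading brings $c_1$ down to 4, at the cost of boundedly many cells of dimensions 2 and 3. The estimate follows by induction on $a$. $\square$

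## CHAPTER VI. Main Results

### §1. The homotopy groups below the middle dimension

**Theorem VI.1.** *Let $X$ be a smooth connected projective variety of dimension $m\ge2$, and let $L$ be $4(m+1)^3$-jet ample. Let $S$ be the affine branch hypersurface of a generic projection given by $L$. Then*
$$\iota:\mathbb C^m-S\longrightarrow Y$$
*is bijective on $\pi_i$ for $i<m$ and onto on $\pi_m$.*

*Proof.* The map $\iota$ is the map of Proposition V.2, followed by the map from the homotopy fibre of $\mathcal U\to\mathcal R$ to that of $\mathcal C\to\mathcal Q$. The second map has homotopy fibre $F$. Apply Theorem IV.3. $\square$

Let $L^\times$ be $L$ without its zero section. Let $\mathcal F^\times$ be the pull-back to $L^\times$ of the frame bundle of $X$, and write $\Theta_i=\Theta_i(L^\times)$.

**Corollary VI.2.** *Under the same assumptions there is an exact sequence*
$$\begin{aligned}\pi_m(\mathcal F^\times)^n\to\Theta_m\to\pi_{m-1}M\to\cdots&\to\pi_i(\mathcal F^\times)^n\to\Theta_i\to\pi_{i-1}M\to\cdots\\
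\cdots&\to\Theta_2\to\pi_1M\to\pi_1(\mathcal F^\times)\wr S_n\to\Theta_1\to0.\end{aligned}$$

*Proof.* With $X^\circ$ and $\mathcal F$ in place of $L^\times$ and $\mathcal F^\times$, this follows from Theorem VI.1 and Remark 0.1.

Now $L^\times$ is the punctured affine cone over $X$, and $X^\circ$ is a general affine hyperplane section of it. So $X^\circ\to L^\times$ is $m$-connected [GM], and the terms with $i<m$ agree.

In degree $m$ both terms for $X^\circ$ map onto those for $L^\times$. The kernel of $\Theta_m(X^\circ)\to\Theta_m$ comes from $H_{m+1}(L^\times,X^\circ)$. By the Hurewicz theorem this group is a quotient of $\pi_{m+1}(\mathcal F^\times,\mathcal F)$. So the cokernel of the first arrow is also unchanged. $\square$

### §2. Veronese varieties

**Theorem VI.3.** *Let $X=\mathbb{CP}^m$ and $L=\mathcal O(d)$, with $d\ge4(m+1)^3$ and $n=d^m$. The groups $\Theta_1,\dots,\Theta_m$ are finite, and $|\Theta_1|=2d$. There is an exact sequence*
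$$0\to\Theta_2\to\pi_1M\to\big(\mathbb Z\oplus\mathbb Z/\gcd(d,m+1)\big)\wr S_n\to\Theta_1\to0 .$$
*For $2\le i<m$,*
$$\pi_iM\cong\begin{cases}\Theta_{i+1}/\operatorname{im}J&\text{if }i\text{ is even},\\ \mathbb Z^n\oplus\Theta_{i+1}&\text{if }i\text{ is odd},\end{cases}$$
*where $J:\pi_{i+1}U\to\pi_{i+1}^s\to\Theta_{i+1}$ is the complex $J$-homomorphism. If $d$ is odd, then $\Theta_2=\mathbb Z/2$, and $\pi_2M\cong\mathbb Z/d$ for $m\ge3$.*

*Proof.* Here $L^\times\simeq S^{2m+1}/\mu_d$ and $\mathcal F^\times\simeq U(m+1)/\mu_d$, where $\mu_d$ acts by scalars. So $\pi_1\mathcal F^\times=\mathbb Z\oplus\mathbb Z/\gcd(d,m+1)$. For $2\le i\le m$, Bott periodicity gives $\pi_i\mathcal F^\times=\pi_iU(m)=\mathbb Z$ for odd $i$ and $0$ for even $i$. These classes come from rotating a frame at one point, so their map to $\Theta_i$ is $J$.

In degrees $1,\dots,2m$ the lens space has homology $\mathbb Z/d,0,\mathbb Z/d,0,\dots$. The Atiyah–Hirzebruch spectral sequence gives the finiteness and the order of $\Theta_1$. For odd $d$ it gives $\Theta_2=\pi_2^s=\mathbb Z/2$ and $\operatorname{coker}(\pi_3^s\to\Theta_3)=\mathbb Z/d$. Finally, $\pi_3U\to\pi_3^s$ is onto. Apply Corollary VI.2. $\square$

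**Remark.** The case $m=2$, $d=3$ lies outside this range. The sequence nevertheless yields the factors $S_9$, $\mathbb Z$, $(\mathbb Z\oplus\mathbb Z/3)^8$ and $\mathbb Z/2$. These are the factors of the group $G_9$ in [MoTe, Proposition VI.4].

### §3. The whole homotopy type

**Theorem VI.4.** *Let $X$ be simply connected, let $L_0$ be very ample, and let $L=L_0^{\otimes d}$ with $d$ sufficiently large. Let $K$ be any finite $m$-complex with the $(m-1)$-type of $Y$ such that $q=(-1)^m(\chi(M)-\chi(K))\ge0$. Then*
$$\mathbb C^m-S\ \simeq\ K\vee qS^m .$$
*In particular, $Y$ and the Euler characteristic determine the homotopy type, and*
$$\pi_m(\mathbb C^m-S)\cong\pi_mK\oplus\mathbb Z[\pi_1Y]^q.$$
*One can choose $K$ with $O(dn^{m-1})$ cells. Then $q\ge\varepsilon n^m$, with $\varepsilon>0$ independent of $d$.*

*Proof.* All constants are independent of $d$. The group $\Pi=\pi_1\mathcal F^\times$ is a quotient of $\mathbb Z^2$. The groups $\pi_i\mathcal F^\times$ and $\Theta_i$ with $i\le m$ have boundedly many generators. Moreover, $|\Theta_1|\le2|H_1(L^\times)|=O(d)$.

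By Corollary VI.2, $G=\pi_1M$ is an extension of a subgroup of index $O(d)$ in $\Pi\wr S_n$ by an abelian group with boundedly many generators. So $G$ is virtually polycyclic, with $h=O(n)$. For $2\le i<m$, the group $\pi_iM$ has $O(n)$ generators.

The spaces $K(\mathbb Z/r,i)$ have models whose cell numbers are independent of $r$. This follows from the fibration $K(\mathbb Z,i)\to K(\mathbb Z/r,i)\to K(\mathbb Z,i+1)$. So, by its Postnikov tower, the universal cover of the $(m-1)$-type of $M$ has a model with $O(n^{a/2})$ cells of dimension $a$.

By Lemma V.5, $K(G,1)$ has a model with $O(dn^{\max(a-1,0)})$ cells of dimension $a$. Hence the $(m-1)$-type of $M$ has an $m$-skeleton $K_0$ with $O(dn^{m-1})$ cells.

Since $n=d^mL_0^m$, Lemma V.3 gives, for large $d$,
$$q_0=(-1)^m(\chi(M)-\chi(K_0))\ge\varepsilon n^m\ge h+2 .$$
The smooth affine variety $M$ is homotopy equivalent to a finite $m$-complex. By Lemma V.4, both $M$ and $K\vee qS^m$ are equivalent to $K_0\vee q_0S^m$. $\square$

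For Veronese surfaces the known fundamental groups let us remove the condition that $d$ be large.

**Theorem VI.5.** *Let $S$ be the affine branch curve of a generic projection of the Veronese surface of any order $d\ge3$. Let $G=\pi_1(\mathbb C^2-S)$, and put*
$$\chi_d=\tfrac12(9d^4-18d^3-9d^2+30d-10).$$
*Let $K$ be the complex of any finite presentation of $G$ with $\chi(K)\le\chi_d$. Then*
$$\mathbb C^2-S\simeq K\vee(\chi_d-\chi(K))S^2 .$$
*For $d=3$ one can take a presentation of $G_9$ with $11$ generators and $62$ relations, and then $\mathbb C^2-S\simeq K\vee69\,S^2$.*

*Proof.* The branch curve has degree $b=3d(d-1)$ and genus $g=(3d-4)(3d-5)/2$. It has $\kappa=3(d-1)(4d-5)$ cusps, and its other singular points are nodes. So $\chi(M)=\binom b2+g-\kappa=\chi_d$. As in the preceding proof, it is enough to find a presentation complex $K_0$ with $\chi(K_0)\le\chi_d-h-2$.

Let $d=3$. By [MoTe, Theorem VI.1], $G=G_9=(\tilde B_9\ltimes G_0(9))/N_9$, which is virtually polycyclic with $h=9$. Here $G_0(9)$ is a central extension of $\mathbb Z^8$ by $\mathbb Z/2$, and $N_9$ has two normal generators.

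Artin's presentation of $B_9$ on two generators has 4 relations, and $\tilde B_9$ needs one more. The group $G_0(9)$ has 9 generators and 37 relations. The action needs 18 relations, and $N_9$ needs 2. This gives 11 generators and 62 relations. So $\chi(K_0)=52$, while $\chi_3=121$.

Let $d\ge4$. We use Moishezon's computation, as stated in [ADKY, Theorem 4.2]. It shows that $\ker(G\to S_n)$ is polycyclic with $h=n$. It has a series with $l\le2n$ cyclic factors, and with $l\le n+1$ if $3\nmid d$.

The group $S_n$ has a presentation with two generators and at most $n$ relations. Combining it with a polycyclic presentation gives
$$\chi(K_0)\le\binom l2+2l+n-1 .$$
For $d=4$ this is at most 185, while $\chi_4=559$. For $d\ge5$ we have $\chi(K_0)+h+2\le2d^4+5d^2+1\le\chi_d$. $\square$

### §4. What remains open

The bound $4(m+1)^3$ comes from the method, and we do not claim that it is sharp. We expect Theorem VI.3 to hold for all $d\ge3$, but we have not proved this. Theorem VI.5 covers every order for surfaces because it takes the fundamental group from earlier work. The proof of Theorem VI.4 needs a Noetherian group ring, so it does not apply to an arbitrary $\pi_1(X)$.
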